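\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb,a4wide}
\usepackage{times}

\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{A direct proof of the singular limit of bistable reaction diffusion equations with discontinuous velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
De Zan and Soravia proved that, when the wave speeds of a bistable reaction diffusion equation converge to a function with a jump across a hypersurface, the solutions tend to the stable equilibria on the two sides of the corresponding level set front. We give a short, self-contained proof under weaker assumptions. After an elementary estimate in the initial layer, the solution is compared with the level set function by maximizing one auxiliary function. Neither generalized flows nor a comparison principle for the limit equation are needed.
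\end{abstract}

\section{Introduction}

A fast bistable reaction, combined with slow diffusion, divides space into two phases separated by a thin moving layer. Where two different media meet, the speed of this layer may jump. A model for this situation is the limit as $\ep\downarrow0$ of
\begin{equation}\label{rd}
\left\{\begin{array}{ll}
u^\ep_t-\ep\Delta u^\ep+\ep^{-1}f^\ep(u^\ep,x)=0&\mbox{in }\R^n\times(0,+\infty),\\
u^\ep(x,0)=g(x)&\mbox{in }\R^n,
\end{array}\right.
\end{equation}
where $f^\ep(\cdot,x)$ has the stable zeroes $\pm1$, connected by a traveling wave of speed $c^\ep(x)$. The basic example is
\begin{equation}\label{cubic}
f^\ep(q,x)=\big(2q-c^\ep(x)\big)(q^2-1).
\end{equation}
If $c^\ep\to\alpha$, one expects that $u^\ep\to1$ in $\{u>0\}$ and $u^\ep\to-1$ in $\{u<0\}$, where $u$ is the viscosity solution of
\begin{equation}\label{hj}
\left\{\begin{array}{ll}
u_t+\alpha(x)|Du|=0&\mbox{in }\R^n\times(0,+\infty),\\
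u(x,0)=u_o(x)&\mbox{in }\R^n,
\end{array}\right.
\end{equation}
and the sign of $u_o$ records on which side of the unstable equilibrium $g$ lies. For continuous velocities, results of this type are due to Barles-Bronsard-Souganidis \cite{bbs} and Barles-Soner-Souganidis \cite{bss}. For a velocity $\alpha$ that jumps across a hypersurface, this is the main theorem of De Zan-Soravia \cite[Theorem 3.2]{dzs}; see also the thesis \cite{dz}.

The proof in \cite{dzs} follows the geometric approach of Barles-Souganidis \cite{bs} and Barles-Da Lio \cite{bdl}. It generates an interface by estimating two derivatives of the flow of the reaction term. It then builds two families of barriers, by truncating and gluing the waves of a perturbed nonlinearity $f^\ep+\delta$, and deduces that the limiting phases are generalized super- and subflows for continuous approximations of $\alpha$. Finally it identifies the phases through the equivalence of generalized flows with discontinuous viscosity solutions and the comparison principle of \cite{dzs1}.

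Here we prove the same theorem without these tools. A paraboloid serves as barrier in the initial layer. For all later times we compare $u^\ep$ with $u$ directly, at fixed $\ep$, by doubling the space variable with a radial traveling wave in the penalization. From the theory of viscosity solutions we use only the definition. Several hypotheses of \cite{dzs} become unnecessary along the way. For instance, in the case (\ref{cubic}) no bound on the derivatives of $c^\ep$ is required. We do not revisit the other results of \cite{dzs}, which concern the no-interior condition and, conditionally, the mean curvature scaling.

Our argument owes several ideas to earlier work. The closest method is that of Evans-Soner-Souganidis \cite{ess} and of \cite{bss}, where a traveling wave is composed with the distance from a level set of $u$; our second variable plays the role of the nearest point on that set. The inequality (\ref{fm}) below is the mechanism behind the barriers of Fife-McLeod \cite{fml}. That diffusion can be neglected while the interface forms is an idea found in Chen \cite{chen}. For the doubling of variables we refer to Crandall-Ishii-Lions \cite{cil}. Shifting one of the two variables transversally to a hypersurface is a device of Soner \cite{soner}, familiar from uniqueness proofs for equations with discontinuous coefficients, see Soravia \cite{sor}. What we add is the auxiliary function (\ref{Phi}), which turns these ingredients into a single maximum principle argument.

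Throughout, $B(x,r]$ is the closed ball of center $x$ and radius $r$. Statements and formulas of \cite{dzs} are numbered as in its arXiv version.

\section{Definitions and preliminary facts}

Let $\tilde\Gamma\subset\R^n$ be a closed, oriented Lipschitz hypersurface with signed distance $\tilde d$. Thus near each of its points $\tilde\Gamma$ is, in suitable orthonormal coordinates, a Lipschitz graph with $\tilde d<0$ below it and $\tilde d>0$ above it. Let $n_1,n_2\in C(\R^n)$ and $\rho\in(0,1)$. We assume that
\begin{equation}\label{alpha}
\begin{array}{c}
\mbox{either }\ \rho\le n_1\le n_2\le2\ \mbox{ in }\R^n,\quad\mbox{or }\ -2\le n_1\le n_2\le-\rho\ \mbox{ in }\R^n,\\[2pt]
\alpha=n_1\mbox{ in }\{\tilde d<0\},\qquad \alpha=n_2\mbox{ in }\{\tilde d>0\},\qquad n_1\le\alpha\le n_2\mbox{ on }\tilde\Gamma.
\end{array}
\end{equation}
Both signs are allowed so that the two phases play symmetric roles. We write $\alpha_*$ and $\alpha^*$ for the lower and upper semicontinuous envelopes of $\alpha$. Note that $\alpha_*=n_1$ in $\{\tilde d\le0\}$ and $\alpha_*=n_2$ in $\{\tilde d>0\}$.

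As in Ishii \cite{is}, a function $u\in C(\R^n\times[0,+\infty))$ with $u(\cdot,0)=u_o$ is a \emph{viscosity solution} of (\ref{hj}) if the following holds at all points with $t>0$, for every $\varphi$ of class $C^1$ near the point:
\[
\begin{array}{ll}
\varphi_t+\alpha_*|D\varphi|\le0&\mbox{if $u-\varphi$ has a local maximum there},\\
\varphi_t+\alpha^*|D\varphi|\ge0&\mbox{if $u-\varphi$ has a local minimum there}.
\end{array}
\]
Other viscosity inequalities are understood in the same way. In the setting of \cite{dzs}, where $0<n_1<n_2$ are locally Lipschitz, (\ref{hj}) has exactly one continuous solution for each $u_o\in C(\R^n)$, see \cite{dzs1}. Our proof does not use this fact, as it applies to any continuous solution. The \emph{no-interior condition} is the property
\begin{equation}\label{noint}
\{u=0\}=\partial\{u>0\}=\partial\{u<0\}.
\end{equation}

We need two elementary facts. The first one localizes $u$ and gains some room in the velocity.

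\begin{lem}\label{strict}
Let $u$ be a viscosity solution of (\ref{hj}) and let $Q\subset\{u>0\}$ be compact. There are $\lambda\in(0,1/3)$ and a continuous function $v<1$ on $\R^n\times[0,+\infty)$ such that $v>0$ on $Q$, the set $F=\{v\ge0\}$ is compact, $u_o(y)>0$ whenever $(y,0)\in F$, and in the viscosity sense
\begin{equation}\label{v}
v_t+(\alpha_*(y)+3\lambda)|Dv|\le-\lambda\qquad\mbox{in }\R^n\times(0,+\infty).
\end{equation}
\end{lem}
\begin{proof}
Let $\kappa=\pm1$ be the sign of $\alpha$. For $\eta\in(0,1)$ put $\lambda=\eta\rho/3$ and
\[
w(y,t)=\tanh u\big(y,(1+\kappa\eta)t\big),\qquad v(y,t)=w(y,t)-\eta\big(\sqrt{1+|y|^2}+4t\big).
\]
Changing variables in the test functions gives $w_t+(1+\kappa\eta)\alpha_*|Dw|\le0$, hence $w_t+(\alpha_*+3\lambda)|Dw|\le0$. Since $|\alpha_*+3\lambda|\le3$, we get $v_t+(\alpha_*+3\lambda)|Dv|\le-4\eta+3\eta\le-\lambda$. As $\eta\to0$ we have $v\to\tanh u$ uniformly on $Q$, so $v>0$ on $Q$ for small $\eta$. The other properties are clear from the formula for $v$.
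\end{proof}

The second fact provides a small deformation that pushes $\{\tilde d\le0\}$ away from $\tilde\Gamma$.

\begin{lem}\label{shift}
For each compact $Y\subset\{\tilde d\le0\}$ there is $V\in C_c^\infty(\R^n;\R^n)$ such that, for all small $\sigma>0$,
\[
B(y+\sigma V(y),3\sigma]\subset\{\tilde d<0\}\qquad\mbox{for all }y\in Y.
\]
\end{lem}
\begin{proof}
Each point of $Y$ has an open neighborhood $U$ and a vector $e$ such that, for all small $s>0$,
\begin{equation}\label{cone}
\tilde d\big(z+s(e+\omega)\big)<0\qquad\mbox{if }z\in U,\ \tilde d(z)\le0,\ |\omega|\le3.
\end{equation}
Indeed, off $\tilde\Gamma$ take $e=0$, and on $\tilde\Gamma$ take a long vector pointing downward in the graph coordinates. Cover $Y$ by finitely many such sets $U_i$, with vectors $e_i$. Choose $0\le\chi_i\in C_c^\infty(U_i)$ with $\sum_i\chi_i=1$ on $Y$, and set $V=\sum_i\chi_ie_i$. A point of the ball has the form $y+\sum_i\sigma\chi_i(y)(e_i+\omega)$ with $|\omega|\le3$. Add to $y$ the terms with $\chi_i(y)>0$ one at a time. The partial sums stay within $O(\sigma)$ of $y$, hence in every $U_i$ with $\chi_i(y)>0$, and so (\ref{cone}) applies at each step.
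\end{proof}

\section{Asymptotics of the reaction diffusion equation}

We turn to the hypotheses on (\ref{rd}). All the constants in them are independent of $\ep$ and $x$. Let $g:\R^n\to[-1,1]$ be continuous. Let $f^\ep\in C^2(\R\times\R^n)$, let $f^\ep(\cdot,x)$ have the three zeroes $-1<m_o^\ep(x)<1$, and suppose that for some $L>0$ and $\gamma\in(0,1)$
\begin{equation}\label{f1}
|f^\ep_q(q,x)|\le L\ \mbox{ if }|q|\le1,\qquad f^\ep_q(q,x)\ge\gamma\ \mbox{ if }1-\gamma\le|q|\le1.
\end{equation}
We use the half relaxed limits $\limsup^*h^\ep(z)=\limsup_{\ep\to0,\,z'\to z}h^\ep(z')$ and $\liminf_*h^\ep=-\limsup^*(-h^\ep)$, and we set $\overline m=\limsup^*m_o^\ep$, $\underline m=\liminf_*m_o^\ep$. The reaction must not degenerate in the limit:
\begin{equation}\label{f2}
\begin{array}{ll}
\limsup^*f^\ep(q,x)<0&\mbox{if }\ \overline m(x)<q<1,\\
\liminf_*f^\ep(q,x)>0&\mbox{if }\ -1<q<\underline m(x).
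\end{array}
\end{equation}
Let $(q^\ep,c^\ep)$ be traveling waves, see \cite{fml}, with $q^\ep$ twice differentiable in $(r,x)\in\R\times\R^n$:
\begin{equation}\label{tw}
q^\ep_{rr}+c^\ep(x)q^\ep_r=f^\ep(q^\ep,x),\qquad q^\ep_r>0,\qquad q^\ep(\pm\infty,x)=\pm1.
\end{equation}
We assume that for some $a,b>0$
\begin{equation}\label{tails}
|q^\ep(r,x)\mp1|\le ae^{-b|r|}\qquad\mbox{if }\pm r\ge0,
\end{equation}
and that, with $D$ and $\Delta$ acting on $x$,
\begin{equation}\label{slow}
\ep|Dq^\ep_r|+\ep^2|\Delta q^\ep|\to0\quad\mbox{uniformly on }\R\times K,\mbox{ for each compact }K\subset\R^n.
\end{equation}
Finally, the speeds satisfy
\begin{equation}\label{speed}
n_1\le c^\ep\le n_2\ \mbox{ in }\R^n,\qquad c^\ep\to\alpha\ \mbox{ locally uniformly in }\R^n\setminus\tilde\Gamma.
\end{equation}
We denote by $u^\ep$ the classical solution of (\ref{rd}). By the maximum principle it takes values in $[-1,1]$.

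\begin{rem}\label{compare}
These hypotheses follow from those of \cite[Theorem 3.2]{dzs}. Conditions (\ref{alpha}) and (\ref{speed}) are contained in \cite[(2.1), (3.12)]{dzs}, and (\ref{f1}) in \cite[(3.1), (3.2)]{dzs}. Conditions (\ref{tw}) and (\ref{tails}) are \cite[(3.6), (3.7)]{dzs}, after enlarging $a$. By \cite[(3.9)]{dzs}, the quantity in (\ref{slow}) is $O(\ep^{1-k})$ with $k\le1/2$. To check (\ref{f2}), let $\overline m(x)<m_1<q<1$ and take a closed ball around $x$ on which $\overline m<m_1$. On this ball \cite[(3.3)]{dzs} bounds $f^\ep$ from above, for small $\ep$, by a fixed bistable function $\overline f$ with middle zero $m_1$. Hence $\limsup^*f^\ep(q,x)\le\overline f(q,x)<0$. The other inequality is symmetric.
\end{rem}

\subsection{The method}

Think of $u^\ep$ as a function of $(x,t)$, and of the function $v$ of Lemma \ref{strict} as a function of $(y,t)$. To each $y$ we attach a bump $W(\cdot,y)$, namely the traveling wave wrapped around a small sphere centered near $y$. We want to show that $u^\ep(\cdot,t)$ lies above this bump, up to a small error $2\beta$, as long as $v(y,t)>0$. We express this as an inequality $v+G(W-u^\ep)\le0$, where $G$ is a smoothed step that rises only between $\beta$ and $2\beta$.

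At a positive interior maximum of the left hand side, the strict inequality (\ref{v}) forces $G'>0$. Therefore $u^\ep$ is touched from below by the bump lowered by an amount between $\beta$ and $2\beta$. The variable $x$ then bounds $\Delta u^\ep$, the variables $(y,t)$ bound $u^\ep_t$, and the two bounds contradict (\ref{rd}). The jump of $\alpha$ affects only the choice of the center of the sphere, which is given by Lemma \ref{shift}.

\subsection{The convergence theorem}

\begin{thm}\label{main}
Assume (\ref{alpha}) and (\ref{f1})--(\ref{speed}). Let $u$ be a continuous viscosity solution of (\ref{hj}), where
\[
\{u_o>0\}=\Omega_o^+:=\{g>\overline m\},\qquad\{u_o<0\}=\Omega_o^-:=\{g<\underline m\}.
\]
Then, as $\ep\to0$,
\[
u^\ep\longrightarrow\left\{\begin{array}{rl}
1&\mbox{in }\{u>0\},\\
-1&\mbox{in }\{u<0\},
\end{array}\right.
\]
locally uniformly for $t>0$. If (\ref{noint}) also holds, then $u^\ep\to-1$ in $\overline{\{u>0\}}^{\,c}$ in the same sense.
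\end{thm}

\begin{rem}
Taking for $u_o$ the signed distance from $\Gamma_o=\{\underline m\le g\le\overline m\}$ and recalling Remark \ref{compare}, we recover all of \cite[Theorem 3.2]{dzs}. We make no assumption on the waves of $f^\ep+\delta$, and $\tilde\Gamma$ need not be smooth. Nor do we impose the normalization $q^\ep(0,x)=m_o^\ep(x)$. For (\ref{cubic}) we may therefore take $q^\ep(r,x)=\tanh r$. In that case the theorem holds for all $c^\ep\in C^2(\R^n)$ satisfying (\ref{speed}) and $\sup_{\ep,x}|c^\ep(x)|<2$, however steep they are.
\end{rem}

\begin{proof}[Proof of Theorem \ref{main}]
Under (\ref{noint}) we have $\overline{\{u>0\}}^{\,c}=\{u<0\}$, so the last assertion follows from the first. Moreover, the hypotheses are preserved if we change the signs of $u^\ep,g,u,c^\ep,\alpha,\tilde d$ and replace $f^\ep(q,x)$, $q^\ep(r,x)$, $(n_1,n_2)$ by $-f^\ep(-q,x)$, $-q^\ep(-r,x)$, $(-n_2,-n_1)$. This exchanges the two phases. It thus suffices to prove that $u^\ep\to1$ uniformly on a given compact set $Q\subset\{u>0\}\cap\{t>0\}$.

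\medskip
\emph{First step: initialization.}

\begin{lem}\label{init}
Let $K\subset\Omega_o^+$ be compact and $\beta>0$. There is $\tau>0$ such that $u^\ep(\cdot,\tau\ep)\ge1-\beta$ on $K$ for all small $\ep$.
\end{lem}
\begin{proof}
Since $g-\overline m$ is lower semicontinuous, we may decrease $\beta$ so that $g-\beta>\overline m$ on $K$. By (\ref{f2}), the continuity of $g$ and compactness, there are $\mu,\theta>0$ such that, for small $\ep$, all $z\in K$ and all $x\in B(z,\theta]$,
\[
g(x)>g(z)-\beta,\qquad f^\ep(q,x)\le-\mu\quad\mbox{for }g(z)-\beta\le q\le1-\beta.
\]
Let $\tau=4/\mu$ and fix $z\in K$. On $B(z,\theta]\times[0,\tau\ep]$ consider $w=\ell-\psi$, where
\[
\ell(t)=g(z)-\beta+(1-g(z))\frac{t}{\tau\ep},\qquad\psi(x,t)=\frac2{\theta^2}\,e^{Lt/\ep}|x-z|^2.
\]
We have $w<u^\ep$ for $t=0$, and also for $|x-z|=\theta$, where $w<-1$. Suppose that $w$ reaches $u^\ep$. At a first contact point both $w$ and $\ell$ lie in $[-1,1]$, so $f^\ep(w,x)\le f^\ep(\ell,x)+L\psi\le-\mu+L\psi$. At that point we also have $u^\ep_t\le w_t$ and $\Delta u^\ep\ge\Delta w$, and (\ref{rd}) gives
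\[
0\le\ep w_t-\ep^2\Delta w+f^\ep(w,x)\le\Big(\frac\mu2-L\psi\Big)+\frac{4ne^{L\tau}}{\theta^2}\,\ep^2+(-\mu+L\psi).
\]
This is false for $\ep$ small, independently of $z$. Hence $u^\ep(z,\tau\ep)>w(z,\tau\ep)=1-\beta$.
\end{proof}

\emph{Second step: propagation.} We use the following uniform bounds on the waves, whose proof we postpone to the end.

\begin{lem}\label{wave}
There is $C>0$ such that, for all $\ep$ and at every $(r,x)$,
\begin{gather}
(1+|r|)\,(q^\ep_r+|q^\ep_{rr}|)\le C,\label{decay}\\
f^\ep(q^\ep-p,x)-f^\ep(q^\ep,x)\le(Cq^\ep_r-\gamma)\,p\qquad\mbox{if }0\le p\le\gamma/2,\ \ q^\ep-p\ge-1.\label{fm}
\end{gather}
\end{lem}

1. \emph{Choice of the spheres.} Take $\lambda,v,F$ from Lemma \ref{strict}. Take $V$ from Lemma \ref{shift}, with $Y=\{y:\tilde d(y)\le0,\ (y,t)\in F\mbox{ for some }t\}$. For $\sigma>0$ define
\[
\Psi(y)=y+\sigma V(y),\qquad\xi=\frac{\Psi(y)-x}{\sigma},\qquad N=\{(x,y,t):(y,t)\in F,\ |\xi|\le2\}.
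\]
The set $N$ is compact, and $|x-y|\le(2+\|V\|_\infty)\sigma$ on it. We fix $\sigma$ so small that:
\begin{itemize}
\item[(a)] $6\sigma\|DV\|_\infty\le\lambda$, and $v(y,t)>0$ whenever $(\Psi(y),t)\in Q$;
\item[(b)] the compact set $K=\{x:(x,y,t)\in N\mbox{ for some $y$ and some }t\le\sigma\}$ lies in $\Omega_o^+$;
\item[(c)] $c^\ep(x)\le\alpha_*(y)+\lambda$ on $N$, for all small $\ep$.
\end{itemize}
Properties (a) and (b) hold for small $\sigma$ by compactness, because $v>0$ on $Q$ and the section of $F$ at $t=0$ lies in the open set $\Omega_o^+$. For (c), take $\sigma$ so small that Lemma \ref{shift} applies and $|n_i(x)-n_i(y)|\le\lambda/2$ on $N$ for $i=1,2$. If $\tilde d(y)>0$, then $c^\ep(x)\le n_2(x)\le\alpha_*(y)+\lambda/2$. If $\tilde d(y)\le0$, then $\tilde d(x)\le-\sigma$ by Lemma \ref{shift}. In this case (\ref{speed}) gives $c^\ep(x)\le n_1(x)+\lambda/2\le\alpha_*(y)+\lambda$ for small $\ep$, uniformly on $N$.

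\smallskip
2. \emph{The bump.} Let
\[
W(x,y)=q^\ep(r,x),\qquad r=\frac{\sigma}{2\ep}\,(1-|\xi|^2).
\]
From now on $q^\ep$ and its derivatives are evaluated at $(r,x)$, and $o(1)$ denotes quantities that vanish as $\ep\to0$ uniformly on $N$. We have
\[
\ep D_xr=\xi,\qquad\ep D_yr=-\xi-\sigma DV(y)^T\xi,\qquad\big||\xi|-1\big|\le\big||\xi|^2-1\big|=\frac{2\ep|r|}{\sigma}.
\]
Hence (\ref{decay}), (\ref{slow}) and (a) give, on $N$,
\begin{gather}
\ep^2\Delta_xW=|\xi|^2q^\ep_{rr}-\frac{n\ep}{\sigma}\,q^\ep_r+2\ep\,\xi\cdot Dq^\ep_r+\ep^2\Delta q^\ep=q^\ep_{rr}+o(1),\label{Wx}\\
\big|\,\ep|D_yW|-q^\ep_r\,\big|\le\frac\lambda3\,q^\ep_r+o(1).\label{Wy}
\end{gather}

3. \emph{The auxiliary function.} Fix any $\beta>0$ with $2\beta\le\min\{\gamma/2,\lambda/C\}$, and let $\tau$ be given by Lemma \ref{init} for this $\beta$ and the set $K$ in (b). Choose a nondecreasing $G\in C^1(\R)$ with $G=-1$ on $(-\infty,\beta]$ and $G=0$ on $[2\beta,+\infty)$. We claim that, for small $\ep$,
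\begin{equation}\label{Phi}
\Phi(x,y,t):=v(y,t)+G\big(W(x,y)-u^\ep(x,t)\big)\le0\qquad\mbox{for all }x,y\in\R^n,\ t\ge\tau\ep.
\end{equation}

Since $G\le0$ and $v<1$, at any point where $\Phi>0$ we have
\[
v(y,t)>0,\qquad W(x,y)>u^\ep(x,t)+\beta\ge-1+\beta.
\]
For small $\ep$ such a point lies in $N$, because $|\xi|>2$ implies $W\le-1+ae^{-b\sigma/\ep}$ by (\ref{tails}). It cannot have $t=\tau\ep$ once $\tau\ep\le\sigma$, because then $x\in K$ and $u^\ep(x,t)+\beta\ge1>W(x,y)$. So if (\ref{Phi}) fails, $\Phi$ attains its maximum over $\{t\ge\tau\ep\}$ at a point $(x,y,t)\in N$ with $t>\tau\ep$. Set $p=W(x,y)-u^\ep(x,t)$.

Keeping $x$ fixed, we use $-G(W-u^\ep)$ as a test function in (\ref{v}) and obtain
\[
G'(p)\,\Big[u^\ep_t(x,t)+(\alpha_*(y)+3\lambda)\,|D_yW(x,y)|\Big]\le-\lambda.
\]
Therefore $G'(p)>0$, so that $\beta<p<2\beta$, and the bracket is negative. Using (\ref{Wy}), the bound $|\alpha_*+3\lambda|\le3$ and then (c), we get
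\begin{equation}\label{time}
\ep u^\ep_t\le-(\alpha_*(y)+2\lambda)\,q^\ep_r+o(1)\le-(c^\ep(x)+\lambda)\,q^\ep_r+o(1).
\end{equation}
Next keep $(y,t)$ fixed. Since $G$ is nondecreasing and $G'(p)>0$, the point $x$ maximizes $W(\cdot,y)-u^\ep(\cdot,t)$. By (\ref{Wx}),
\begin{equation}\label{space}
\ep^2\Delta u^\ep\ge q^\ep_{rr}+o(1).
\end{equation}
We insert (\ref{time}), (\ref{space}) and $u^\ep=q^\ep-p$ into (\ref{rd}), and apply (\ref{tw}) and (\ref{fm}):
\begin{align*}
0=\ep u^\ep_t-\ep^2\Delta u^\ep+f^\ep(u^\ep,x)&\le-\lambda q^\ep_r+f^\ep(q^\ep-p,x)-f^\ep(q^\ep,x)+o(1)\\
&\le(Cp-\lambda)\,q^\ep_r-\gamma p+o(1)\ \le\ -\gamma\beta+o(1).
\end{align*}
This is impossible for small $\ep$, and (\ref{Phi}) follows.

\medskip
\emph{Conclusion.} Let $\ep$ be so small that (\ref{Phi}) holds and $Q\subset\{t\ge\tau\ep\}$, and let $(x,t)\in Q$. By (a) the map $y\mapsto x-\sigma V(y)$ is a contraction. Its fixed point $y$ satisfies $\Psi(y)=x$, so $\xi=0$ and $v(y,t)>0$. Now (\ref{Phi}) gives $G(W(x,y)-u^\ep(x,t))<0$, whence
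\[
1\ge u^\ep(x,t)>q^\ep\Big(\frac{\sigma}{2\ep},x\Big)-2\beta\ge1-ae^{-b\sigma/(2\ep)}-2\beta.
\]
Letting $\ep\to0$ and then $\beta\to0$, we conclude that $u^\ep\to1$ uniformly on $Q$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{wave}]
We omit $\ep$ and $x$ from the notation. Differentiating (\ref{tw}), we find that $\zeta=q_{rr}/q_r$ solves $\zeta'=f_q(q)-c\zeta-\zeta^2$ on all of $\R$. As $|f_q|\le L$ and $|c|\le2$, we have $\zeta'\le-\zeta^2/2$ wherever $|\zeta|\ge A:=L+5$. A value $\zeta\le-A$ would thus cause blow-up at a finite distance to the right, and a value $\zeta\ge A$ at a finite distance to the left. Hence
\begin{equation}\label{harnack}
|q_{rr}|\le Aq_r,\qquad q_r(r)\le e^{A|r-r'|}q_r(r')\quad\mbox{for all }r,r'\in\R.
\end{equation}
Apply the mean value theorem on $[r,r+1]$ if $r\ge0$, and on $[r-1,r]$ if $r<0$. With (\ref{tails}) and (\ref{harnack}) it gives $q_r(r)\le ae^Ae^{-b|r|}$, and (\ref{decay}) follows.

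Now fix $R>0$ with $ae^{-bR}\le\gamma/2$. If $|r|\ge R$, the interval $[q-p,q]$ lies in $[-1,-1+\gamma]$ or in $[1-\gamma,1]$, so $f(q-p)-f(q)\le-\gamma p$ by (\ref{f1}). Since $q(R)-q(-R)\ge1$, the mean value theorem and (\ref{harnack}) give $q_r\ge\nu:=e^{-2AR}/(2R)$ on $[-R,R]$. There we have $f(q-p)-f(q)\le Lp\le(Cq_r-\gamma)p$, provided $C\ge(L+\gamma)/\nu$. This proves (\ref{fm}).
\end{proof}

\end{document}
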